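\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\def\bZ{\mathbb{Z}}
\def\bC{\mathbb{C}}
\def\tr{\mathrm{tr}}
\def\Pf{\mathrm{Pf}}
\def\rSpin{{\mathrm{Spin}}}
\def\re{\mathrm{Re}\,}

\title{\boldmath Exact AMSB Vacua of Truly Confining Gauge Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We find all global minima of the tree-level potential induced by anomaly mediation in the $t$-confining theories that had been treated only numerically. For $Sp(k)$ with an antisymmetric tensor and $SU(2k)$ with an antisymmetric flavor, the vacua are given by zeros of Chebyshev polynomials. This proves the branch selection and the symmetry breaking conjectured by Ishikawa, Murayama and Saito for general $k$. For $\rSpin(12)$ with two spinors, the flavor $SU(2)$ is unbroken, contrary to the earlier conclusion and in agreement with the Vafa--Witten theorem. Vacuum energies and light spectra are obtained in closed form.
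}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

A gauge theory confines in the strict sense when part of the center of the gauge group is not screened by matter and the corresponding Wilson loops obey an area law. The $\mathcal N=1$ supersymmetric (SUSY) theories of this kind, called truly confining or $t$-confining, were classified in \cite{IMS0}. They can be deformed by anomaly mediated supersymmetry breaking (AMSB) \cite{RS,GLMR}, which is calculable when its scale $m$ is far below the dynamical scale $\Lambda$ \cite{Murayama}. The resulting vacua are candidates for the ground states of non-SUSY confining theories.

Ishikawa, Murayama and Saito \cite{IMS} went through the classification in this way. Pure Yang--Mills theory, $\rSpin(k)$ with vectors \cite{CGMT1,CGMT2}, and $SU(6)$ with a three-index tensor \cite{IMS,Noether} are solved analytically. Three classes remain. For $Sp(k)+A$ and $SU(2k)+A+\tilde A$, Ref.~\cite{IMS} minimized the potential numerically at $k=3,4,5$. It conjectured that for every $k$ the ground state lies on a branch where the signs of the gaugino condensates are as balanced as possible, and that the discrete symmetry breaks to $\bZ_2$. For $\rSpin(12)$ with two spinors, it inferred from a numerical minimum that the flavor $SU(2)$ breaks to $SO(2)$. We are not aware of any further result on these three classes.

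In this paper we solve all three. We minimize the same potentials as \cite{IMS}, over all complex moduli and all branches with a superpotential, and we prove that our list of global minima is complete. The results are in Table~\ref{tab:summary}. Both conjectures hold. The conclusion for $\rSpin(12)$ has to be changed: its vacuum is color-flavor locked, and there are no Nambu--Goldstone bosons.

\begin{table}[h]
\centering
\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{llll}
\hline
 & $Sp(k)+A$, $k\ge2$ & $SU(2k)+A+\tilde A$, $k\ge3$ & $\rSpin(12)+2S$\\
\hline
Symmetry & $\bZ_{2k-2}$ & $\bZ_{4k-4}\times U(1)_V$ & $\bZ_{16}\times SU(2)$\\
Unbroken & $\bZ_2$ & $\bZ_2\times U(1)_V$ & $SU(2)$\\
Number of vacua & $k-1$ & $2k-2$ & $8$\\
$c$ & $\frac{k+2}{k}m$ & $\frac{2k+1}{2k-1}m$ & $\frac{11}{9}m$\\
Higgs scale $v$ & $(\Lambda^{k+2}/2c)^{1/(k+1)}$ & $(\Lambda^{2k+1}/2c)^{1/2k}$ & $(2\Lambda^{11}/c)^{1/10}$\\
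$V_{\min}$ & $-2(k+1)c^2v^2$ & $-4kc^2v^2$ & $-10c^2v^2$\\
$\mu/c$ & $k$ $[k-1]$ & $2k-1$ $[k-1]$,\quad $k-1$ $[2]$ & $9$ $[2]$,\quad $3$ $[5]$\\
\hline
\end{tabular}
\caption{The AMSB vacua. The last row lists the masses $\mu$ of the light Weyl fermions, with multiplicities in brackets. Each fermion comes with two real scalars of mass squared $\mu(\mu\pm c)$.}
\label{tab:summary}
\end{table}

The difficult part is global minimality, because the potentials are not convex and there are $2^k$ branches. We obtain it from a sharp lower bound on $\|\nabla W\|$ in terms of $|W|$. The idea of the proof is to let the signs that label the branches vary over the unit disc. The extremal configurations of this larger problem have a positivity property, which reduces the bound to linear algebra.

The paper is arranged as follows. Sec.~\ref{sec:general} collects properties of AMSB that are common to the three classes. Secs.~\ref{sec:Sp}, \ref{sec:SU} and \ref{sec:Spin} treat $Sp(k)$, $SU(2k)$ and $\rSpin(12)$, and Sec.~\ref{sec:discussion} discusses the results. The gradient inequality is proved in App.~\ref{sec:proof}.

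\section{Anomaly mediation with homogeneous superpotentials}
\label{sec:general}

In this section we state our approximation and derive the vacuum condition and the mass formula used later.

\paragraph{The potential}
For $m\ll\Lambda$ at fixed $k$, the minima lie at field values much larger than $\Lambda$. As in \cite{IMS}, we therefore use the canonical K\"ahler potential and tree-level AMSB. Our proofs concern this potential. The strongly coupled region and the branches with $W=0$ are estimated to have energies of order $-m^2\Lambda^2$ \cite{IMS,Noether}, parametrically above the energies in Table~\ref{tab:summary}. We adopt that estimate and do not derive it.

We take $m>0$ and $\Lambda=1$, absorbing phases in the fields. Let $W(z)$ be a nonzero rational function of canonical fields, homogeneous of degree $-\nu<0$. Then
\begin{equation}
V=\|g\|^2-2(\nu+3)m\,\re W,\qquad g:=-\nabla W,\qquad c:=\frac{\nu+3}{\nu+1}\,m .
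\label{eq:V}
\end{equation}
Here $\|\cdot\|$ is the Hermitian norm, and a dot will denote the bilinear product. With $H_{ij}=\partial_i\partial_jW$, homogeneity gives $z\cdot g=\nu W$ and $Hz=(\nu+1)g$.

\paragraph{Existence of minima}
The potential is negative far out on any ray with $W>0$. On a sublevel set $V\le-\delta<0$, $|W|$ is bounded away from zero and $\|g\|^2\le2(\nu+3)m|W|$. In each theory we will establish two properties.
\begin{itemize}
\item[(I)] There is a constant $C>0$ such that $\|g\|^2\ge C|W|^{2+2/\nu}$.
\item[(II)] An upper bound on $\|g\|$, together with upper and positive lower bounds on $|W|$, confines $z$ to a compact set on which $W$ is regular.
\end{itemize}
By (I), both $|W|$ and $\|g\|$ are bounded on the sublevel set. By (II), that set is compact. Hence global minima exist and form a bounded set.

\paragraph{Vacuum condition}
Whenever the global minima form a bounded set, each of them satisfies
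\begin{equation}
g=c\,\bar z,\qquad W=\frac{c}{\nu}\|z\|^2>0,\qquad V=-(\nu+2)\,c\,W .
\label{eq:vac}
\end{equation}
For one field, such a relation between the $F$-term and the field is familiar \cite{PR}. For several fields we must allow $H$ to be degenerate, and we adapt the argument for tree-level pseudomoduli in \cite{Ray,KS}.

Let $z_0$ be a global minimum, and put $f=\bar g_0\cdot g-(\nu+3)mW$. Then
\begin{equation}
V-V_0=\|g-g_0\|^2+2\re(f-f_0),\qquad \nabla f=-H(\bar g_0-cz).
\label{eq:split}
\end{equation}
Suppose that $\beta=\bar g_0-cz_0$ is nonzero. On the line $z=z_0+\tau\beta$ we have $\nabla f=(1-c\tau)\,dg/d\tau$. If $g$ is not constant there, write $g-g_0=\gamma\tau^N+\cdots$ with $\gamma\ne0$. Consider the two curves $z=z_0+\tau\beta+\sigma\tau^N\bar\gamma$ with $\sigma=0,1$. On both, $g-g_0=O(\tau^N)$. Since $f$ is holomorphic, $V\ge V_0$ requires $f-f_0=O(\tau^{2N})$ on both. But the two values of $f$ differ by $N\|\gamma\|^2\tau^{2N-1}+O(\tau^{2N})$, a contradiction.

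Thus $g$, $f$ and $V$ are constant along the line, which contradicts the boundedness of the set of minima. So $\beta=0$. The other two relations in Eq.~\eqref{eq:vac} follow from $z\cdot g=\nu W$.

\paragraph{Masses}
At such a minimum, Eq.~\eqref{eq:split} gives the quadratic terms $\|H\delta z\|^2+c\,\re(\delta z\cdot H\delta z)$. A unitary change of fields makes $H$ diagonal with entries $\mu\ge0$, which are the fermion masses. The scalar masses are then
\begin{equation}
m_\pm^2=\mu(\mu\pm c).
\label{eq:mass}
\end{equation}

\section{$Sp(k)$ with $A^{ij}$}
\label{sec:Sp}

In this section we solve the $Sp(k)$ theory with a traceless antisymmetric tensor for all $k\ge2$.

We begin with the SUSY theory \cite{CK,CSS,DM,IMS0}. The moduli are eigenvalues $a_1,\dots,a_k$ with $\sum_ia_i=0$ and $K=\sum_i|a_i|^2$. Gaugino condensation in the unbroken $SU(2)^k$ gives
\begin{equation}
W=\sum_{i=1}^k\frac{\epsilon_i}{P'(a_i)},\qquad P(x)=\prod_{i=1}^k(x-a_i),\qquad \epsilon_i=\pm1 .
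\label{eq:W}
\end{equation}
Simultaneous permutations of the $a_i$ and $\epsilon_i$ are gauge transformations. The global $\bZ_{2k-2}$ acts as $(a,\epsilon)\mapsto(\xi a,-\epsilon)$, where $\xi=e^{i\pi/(k-1)}$.

We assume that both signs occur, since otherwise $W=0$. The function $W$ is translation invariant, so its gradient is automatically traceless. It is the difference of two contour integrals of $1/2\pi iP$, one around the eigenvalues of each sign. It is therefore regular as long as eigenvalues of opposite signs are distinct, and we minimize over this whole domain.

It is useful to view Eq.~\eqref{eq:W} as an interpolation formula. For distinct $a_i$, let $L$ be the polynomial of degree at most $k-1$ with $L(a_i)=\epsilon_i$. Put $r_i=\epsilon_i/P'(a_i)$ and $P_i=P/(x-a_i)$, so that $L=\sum_ir_iP_i$. Then $W$ is the coefficient of $x^{k-1}$ in $L$. Direct differentiation gives
\begin{equation}
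g_i=-\frac{\partial W}{\partial a_i}=\sum_{j\ne i}\frac{r_i+r_j}{a_i-a_j}=\frac{L'(a_i)}{P'(a_i)},\qquad L'=\sum_ig_iP_i .
\label{eq:g}
\end{equation}

Let $U_l$ be the monic Chebyshev polynomial of the second kind, $U_l(2\cos\theta)=\sin((l+1)\theta)/\sin\theta$. The zeros of $U_k$ are
\begin{equation}
b_j=2\cos\frac{j\pi}{k+1},\qquad j=1,\dots,k,\qquad \|b\|^2=2(k-1).
\label{eq:b}
\end{equation}
The trigonometric form gives $U_{k-1}(b_j)=(-1)^{j-1}$ and $U_{k-1}'(b_j)/U_k'(b_j)=b_j/2$. For $a=b$ and $\epsilon_j=(-1)^{j-1}$ we thus have
\begin{equation}
L=U_{k-1},\qquad W=1,\qquad g=b/2 .
\label{eq:cheb}
\end{equation}
This configuration is extremal. We prove in App.~\ref{sec:proof} that \emph{on every branch and for all complex $a$,}
\begin{equation}
\boxed{\ \|g\|^2\ \ge\ \frac{k-1}{2}\,|W|^{2k/(k-1)}\ }
\label{eq:main}
\end{equation}
\emph{and that equality with $W\neq0$ requires $g$ to be a complex multiple of a permutation of $b$.} This gives (I). Property (II) is proved there as well.

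We now turn on AMSB, with $\nu=k-1$ and $c=(k+2)m/k$. Eq.~\eqref{eq:main} gives
\begin{equation}
V\ \ge\ \frac{k-1}{2}|W|^{2k/(k-1)}-2kc|W|\ \ge\ -2(k+1)c^2v^2,\qquad v^{k+1}=\frac1{2c}.
\label{eq:VSp}
\end{equation}
The second inequality is saturated only at $|W|=v^{1-k}$. By Eq.~\eqref{eq:cheb}, both are saturated at
\begin{equation}
a_j=2\xi^{l}v\cos\frac{j\pi}{k+1},\qquad \epsilon_j=(-1)^{j-1+l},\qquad l\in\bZ .
\label{eq:Spvac}
\end{equation}

There are no other global minima up to permutations. Indeed, any minimum saturates Eq.~\eqref{eq:main}, so after a permutation $g\propto b$. By Eq.~\eqref{eq:vac}, $a=\lambda b$ for some $\lambda\neq0$. Eq.~\eqref{eq:g} then shows that $L'(x)$ is a nonzero multiple of $U_{k-1}'(x/\lambda)$. Hence $\epsilon_j=\alpha(-1)^{j-1}+\beta$ with $\alpha\ne0$, and the signs alternate. Finally, $W=\pm\lambda^{1-k}$ must equal $v^{1-k}$, which gives Eq.~\eqref{eq:Spvac}.

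Since the signs alternate, the numbers of plus and minus signs differ by at most one. The solutions $l$ and $l+k-1$ are related by the Weyl reflection $j\to k+1-j$. The other solutions are distinguished by the order parameter $\tr(AJ)^2\propto\sum_ja_j^2=2(k-1)\xi^{2l}v^2$. There are therefore exactly $k-1$ vacua, with
\begin{equation}
\bZ_{2k-2}\to\bZ_2 .
\end{equation}
This proves both conjectures of \cite{IMS} for $Sp(k)$.

The spectrum is also simple. The contour representation gives $(a_i-a_j)\partial_i\partial_jW=\partial_iW-\partial_jW$. In the vacuum $l=0$ we have $\partial_iW=-ca_i$, so $H_{ij}=-c$ for $i\neq j$. Translation invariance fixes the diagonal entries, and
\begin{equation}
H_{ij}=c\,(k\delta_{ij}-1).
\label{eq:H}
\end{equation}
On the traceless fields this is $kc$ times the identity. All $k-1$ light multiplets are thus degenerate, with
\begin{equation}
\mu=(k+2)m,\qquad m_\pm^2=(k+2)^2\Big(1\pm\frac1k\Big)m^2 .
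\end{equation}

As a check, set $m=\Lambda=1$. For $k=3,4,5$, Eq.~\eqref{eq:VSp} gives $V_{\min}=-12.17$, $-14.50$, $-16.69$. The positive eigenvalues are $(1.05)$, $(1.30,0.50)$, $(1.46,0.84)$. All of these agree with the numerical results of \cite{IMS}.

\section{$SU(2k)$ with $A^{ij}$ and $\tilde A_{ij}$}
\label{sec:SU}

In this section we solve the $SU(2k)$ theory for all $k\ge3$ by comparing it with $Sp(2k-1)$ and with $Sp(k)$. The case $k=2$ is $\rSpin(6)$ with two vectors, which is covered by \cite{CGMT1,CGMT2}.

In the SUSY theory \cite{DM,IMS0}, the eigenvalues $a_i,\tilde a_i$ obey $|a_i|^2-|\tilde a_i|^2=D$ with $D$ independent of $i$. The superpotential is Eq.~\eqref{eq:W} with $a_i$ replaced by $x_i=a_i\tilde a_i$, and there is no trace condition. The generator of $\bZ_{4k-4}$ acts as $(x,\epsilon)\mapsto(\xi x,-\epsilon)$.

With AMSB, and with $g_i=-\partial W/\partial x_i$ throughout this section, the potential is
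\begin{equation}
V=\sum_i\sqrt{4|x_i|^2+D^2}\;|g_i|^2-2(2k+1)m\,\re W .
\label{eq:VSU}
\end{equation}
If $W\ne0$, some $g_i$ is nonzero, so the minimum over $D$ is attained only at $D=0$. We write $x_i=t_i^2$. The fields $z_i=\sqrt2\,t_i$ are canonical, and $V$ takes the form \eqref{eq:V} with $\nu=2k-2$ and $c=(2k+1)m/(2k-1)$.

Label the eigenvalues so that $|x_k|$ is the smallest. Consider the $2k-1$ points
\begin{equation}
\hat a=(t_1,-t_1,\dots,t_{k-1},-t_{k-1},t_k),
\label{eq:lift}
\end{equation}
and assign the sign $\epsilon_i$ to $\pm t_i$. If $L(x)$ interpolates the signs at the $x_i$, then $L(t^2)$ interpolates them at $\hat a$ and has the same leading coefficient. So the $Sp(2k-1)$ superpotential at $\hat a$ equals $W$. By Eq.~\eqref{eq:g}, the components of its negative gradient $\hat g$ are $(t_k\pm t_i)g_i$ and $2t_kg_k$. Therefore
\begin{equation}
\|\hat g\|^2=2\sum_{i=1}^k(|x_i|+|x_k|)|g_i|^2\ \le\ 2\|\nabla_zW\|^2 .
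\label{eq:liftnorm}
\end{equation}
These relations extend to coincident points by continuity. Properties (I) and (II) now follow from those of $Sp(2k-1)$. Thus a global minimum exists, and Eq.~\eqref{eq:vac} reads
\begin{equation}
g_i=c\,\frac{\bar x_i}{|x_i|}\quad\text{if }x_i\ne0,\qquad W>0,\qquad V=-2kcW .
\label{eq:vacx}
\end{equation}

There are two cases. If $x_k=0$, Eq.~\eqref{eq:liftnorm} shows that $V$ is exactly the $Sp(2k-1)$ potential at $\hat a$. The minima of that potential do have the form \eqref{eq:lift} with $t_k=0$, and with equal signs at $\pm t_i$. So the lowest points with $x_k=0$ are, up to permutations,
\begin{equation}
x_j=4\xi^lv^2\cos^2\frac{j\pi}{2k},\qquad \epsilon_j=(-1)^{j-1+l},\qquad v^{2k}=\frac1{2c}.
\label{eq:SUvac}
\end{equation}
They have $V=-4kc^2v^2$ and $W^{k/(k-1)}=2c$.

If no $x_i$ vanishes, Eq.~\eqref{eq:vacx} gives $\sum_i|g_i|^2=kc^2$. We apply Eq.~\eqref{eq:main} directly to the $k$ points $x_i$ and find
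\begin{equation}
W^{k/(k-1)}\le c\sqrt{\frac{2k}{k-1}}<2c\qquad(k\ge3).
\end{equation}
Since $V=-2kcW$, such a point has strictly higher energy. Hence Eq.~\eqref{eq:SUvac} lists all global minima.

The signs again alternate. Moreover $a_k=\tilde a_k=0$, so $\Pf A=\Pf\tilde A=0$. The phases of $a_j/\tilde a_j$ for $j<k$ can be removed by gauge transformations, and $U(1)_V$ is unbroken. The order parameter $\tr(A\tilde A)\propto\sum_jx_j=2(k-1)\xi^lv^2$ takes $2k-2$ values. There are therefore exactly $2k-2$ vacua, with
\begin{equation}
\bZ_{4k-4}\times U(1)_V\to\bZ_2\times U(1)_V .
\end{equation}
This proves the conjectures of \cite{IMS} for $SU(2k)$.

The $k-1$ neutral moduli embed isometrically in those of $Sp(2k-1)$, so Eq.~\eqref{eq:H} gives their masses. For the charged pair, $\sum_ig_i=0$ and Eq.~\eqref{eq:vacx} give $W\supset(k-1)c\,a_k\tilde a_k$ in the vacuum $l=0$. The constraint $D=|a_k|^2-|\tilde a_k|^2$ affects the terms $i<k$ of Eq.~\eqref{eq:VSU} only at quartic order. Thus
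\begin{equation}
\mu_{\rm neutral}=(2k-1)c=(2k+1)m,\qquad \mu_{\rm charged}=(k-1)c ,
\end{equation}
and all scalar masses \eqref{eq:mass} are positive. The lighter charged scalar has $m_-^2=(k-1)(k-2)c^2$. At $k=2$ this vanishes, as it should for the Nambu--Goldstone bosons of the $\rSpin(6)$ theory.

For $k=3,4,5$ and $m=\Lambda=1$ we obtain $V_{\min}=-16.69$, $-20.89$, $-24.99$, in agreement with \cite{IMS}. The coordinates $(2.70,1.58,0.46,0)$ for $k=4$ agree as well. For $k=3$ and $k=5$ they are $(2.13,0.71,0)$ and $(3.03,2.19,1.16,0.32,0)$, which correct the values tabulated there.

\section{$\rSpin(12)$ with $2S$}
\label{sec:Spin}

In this section we solve the $\rSpin(12)$ theory with two spinors. We first minimize the potential on a four-dimensional subspace, and then show that nothing is lost by this restriction.

In the SUSY theory \cite{DM,IMS0,IMS}, an $SU(2)^3$ subgroup of $\rSpin(4)^3$ is unbroken. The sixteen neutral components of the spinors form a tensor $\psi\in(\bC^2)^{\otimes4}$. The other three gauge $SU(2)$ factors act on its first three indices, and the flavor $SU(2)$ acts on the last. We normalize $K=\|\psi\|^2$.

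Let $\Delta_i$ be the determinant of $\psi$, viewed as a $4\times4$ matrix whose columns carry the $i$-th color index and the flavor index. These are the $\det M_i$ of \cite{IMS}. They are invariant under $\Gamma=SL(2,\bC)^4$ and satisfy $\Delta_1+\Delta_2+\Delta_3=0$ \cite{LT}. The superpotential is
\begin{equation}
W=\frac{\epsilon_1\Delta_1+\epsilon_2\Delta_2+\epsilon_3\Delta_3}{\Delta_1\Delta_2\Delta_3}.
\end{equation}
The Weyl group permutes the three color indices. On a branch with $W\neq0$ we may thus take $\epsilon_2=\epsilon_3=-\epsilon_1$, so that $W=\pm2/(\Delta_2\Delta_3)$.

Let $\mathfrak c$ be the subspace fixed by $\sigma_1^{\otimes4}$ and $\sigma_3^{\otimes4}$, consisting of
\begin{equation}
\begin{split}
\psi={}&t_0(|0000\rangle+|1111\rangle)+t_1(|1001\rangle+|0110\rangle)\\
&+t_2(|0101\rangle+|1010\rangle)+t_3(|0011\rangle+|1100\rangle).
\end{split}
\end{equation}
The $D$-terms of all four $SU(2)$ factors vanish on $\mathfrak c$, because no generator commutes with both operators. The fields $z_i=\sqrt2\,t_i$ are canonical. With $x_i=t_i^2$ we find $\Delta_1=(x_1-x_0)(x_2-x_3)$, and $\Delta_2,\Delta_3$ follow by cyclic permutation of $1,2,3$. Setting $(X_0,X_1,X_2,X_3)=(x_0,x_2,x_1,x_3)$, with indices modulo four, we have
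\begin{equation}
W=\pm\frac{2}{\prod_{j}(X_j-X_{j+1})}.
\end{equation}

\paragraph{Minima on the subspace}
We now turn on AMSB, with $\nu=8$ and $c=11m/9$. On $\mathfrak c$, $1/W$ is a product of eight linear forms $\alpha\cdot z$, and the vectors $\alpha$ span $\bC^4$. There is a constant $C>0$ such that
\begin{equation}
\frac{\|\nabla W\|}{|W|}=\Big\|\sum_\alpha\frac{\alpha}{\alpha\cdot z}\Big\|\ge\frac{C}{\min_\alpha|\alpha\cdot z|}.
\label{eq:arr}
\end{equation}
Otherwise there is a sequence with $\min_\alpha|\alpha\cdot z|=1$, $1/(\alpha\cdot z)\to\kappa_\alpha$ and $\sum_\alpha\kappa_\alpha\alpha=0$. The image of a linear map is closed, so some $z_*$ satisfies $\alpha\cdot z_*=1/\kappa_\alpha$ for every nonzero $\kappa_\alpha$. Then $\sum_\alpha\kappa_\alpha\,\alpha\cdot z_*$ is a positive integer, a contradiction. Eq.~\eqref{eq:arr} implies (I). It also implies (II), because it bounds each factor $|\alpha\cdot z|$ from below while their product is bounded from above.

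At a global minimum on $\mathfrak c$, define $u_j=(W/c)/(X_j-X_{j+1})$. Eq.~\eqref{eq:vac} becomes
\begin{equation}
u_j-u_{j-1}=\frac{\bar X_j}{|X_j|}\quad\text{if }X_j\ne0,\qquad W>0,\qquad V=-10cW .
\label{eq:steps}
\end{equation}
Since $\sum_j1/u_j=0$, the polynomial $Q(u)=\prod_j(u-u_j)$ obeys
\begin{equation}
Q'(0)=0,\qquad |Q(0)|=\frac{W^5}{2c^4}.
\end{equation}
We therefore look for the largest modulus of a critical value of $Q$. This is unchanged if the roots are translated or rotated. Adjacent $X_j$ cannot both vanish, which leaves three cases.

\emph{No $X_j$ vanishes.} The four unit steps in Eq.~\eqref{eq:steps} sum to zero, so they form two opposite pairs $\pm e,\pm e'$. In the cyclic order $(e,e',-e,-e')$, the roots are a translate of $(\pm e\pm e')/2$. The critical values are then $(e^2-e'^2)^2/16$ and $-(ee')^2/4$, of modulus at most $1/4$. In the order $(e,-e,e',-e')$, $Q$ is a translate of $u^2(u-e)(u-e')$, whose critical points lie in the triangle with vertices $0,e,e'$. On the two sides through $0$, the modulus is at most $2|u|^2(1-|u|)\le8/27$. On the third side it equals $|u|^2(1-|u|^2)\le1/4$. By the maximum principle, $|Q(0)|\le8/27$.

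\emph{Two opposite $X_j$ vanish.} Then every $|u_j|$ equals $1/2$, and $|Q(0)|=1/16$.

\emph{One vanishes, say $X_0$.} Multiplying the equation for $j=1$ by $X_1$ gives $1+X_1/(X_1-X_2)=c|X_1|/W$. Thus $X_2/X_1$ is real, and likewise $X_2/X_3$. After a common rotation the three steps are $\pm1$. Up to translation and reflection, the roots are $\{0,0,1,1\}$, $\{0,1,1,2\}$ or $\{0,1,2,3\}$. The nonzero critical values have modulus $1/16$ for the first set, $1/4$ for the second, and $9/16$ or $1$ for the third.

The largest value is $1$, attained at distance $\sqrt5/2$ from the center of four equally spaced roots. Let $\varphi=(1+\sqrt5)/2$. Up to a phase and reversal of the cycle, $u=(-\varphi^2,-\varphi,-\varphi^{-1},\varphi^{-2})$. Solving for $X$ gives
\begin{equation}
X=\zeta v^2\,(0,\varphi^{-2},1,\varphi^2),\qquad \zeta^8=1,\qquad v^{10}=\frac2c,\qquad V_{\min}=-10c^2v^2 ,
\label{eq:Spinvac}
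\end{equation}
where $\zeta^4$ fixes the overall sign of the branch. These points do satisfy Eq.~\eqref{eq:steps}. They are therefore the global minima on $\mathfrak c$, up to symmetries of the cycle and signs of the $t_i$.

All minima with the same $\zeta$ are equivalent under $SU(2)^4$ and the Weyl group. The Weyl group permutes $t_1,t_2,t_3$. The element $\sigma_1\otimes\sigma_1\otimes1\otimes1$ exchanges $t_0\leftrightarrow t_3$ and $t_1\leftrightarrow t_2$. The element $(e^{i\pi\sigma_3/4})^{\otimes4}$ changes the sign of $t_0$ alone. Together they generate all signed permutations of the $t_i$.

\paragraph{Symmetry and masses}
For $\zeta=1$ we choose the representative
\begin{equation}
(t_0,t_1,t_2,t_3)=v\,(0,1,\varphi^{-1},-\varphi),\qquad t_1+t_2+t_3=0 .
\label{eq:singlet}
\end{equation}
Under the diagonal subgroup of $SU(2)^4$, this vector has weight zero. The raising operator maps it to a vector whose four components all equal $t_1+t_2+t_3$. It is therefore a \emph{singlet}, and every flavor rotation is compensated by a gauge transformation.

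Under this unbroken group, $(\bC^2)^{\otimes4}$ consists of two singlets, three triplets and a quintet. The three gauge generators $\sigma_3$ map the vector \eqref{eq:singlet} to three independent vectors. So the triplets are tangent to the complexified gauge orbit and are eaten.

The direction $t_0$ lies in the quintet. Translation invariance in $x$ and $\partial W/\partial x_i=-c$ for $i\neq0$ give $\partial W/\partial x_0=3c$, so the quintet has $\mu=3c$. The directions $t_1,t_2,t_3$ span the two singlets and one more quintet component. On them the diagonal entries of $H$ are
\begin{equation}
-c+2c\,\frac{X_j}{v^2}\,(1+u_{j-1}^2+u_j^2)=7c,\qquad j=1,2,3 .
\end{equation}
The radial singlet has eigenvalue $(\nu+1)c=9c$. The other singlet then has $21c-9c-3c=9c$. Hence
\begin{equation}
\mu_{\mathbf 1}=11m\ \ (\text{twice}),\qquad \mu_{\mathbf 5}=\frac{11}{3}m ,
\end{equation}
and all scalar masses \eqref{eq:mass} are positive.

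\paragraph{Minima outside the subspace}
We use two standard facts. First, the closure of every $\Gamma$-orbit in $(\bC^2)^{\otimes4}$ meets $\mathfrak c$, which is a Cartan subspace for the symmetric pair $(\mathfrak{so}_8,\mathfrak{so}_4\oplus\mathfrak{so}_4)$ \cite{KR,VDDV}. Second, a vector with vanishing $SU(2)^4$ $D$-terms has the least norm in any orbit closure that contains it, and the vectors of least norm there form one $SU(2)^4$-orbit \cite{KN}.

Identify the gradient of $W$ with a vector $F(\psi)$ by means of the invariant form $\varepsilon^{\otimes4}$, which preserves norms. The map $F$ commutes with $\Gamma$ and so preserves $\mathfrak c$. Given $\psi$, choose $h_p\in\Gamma$ with $h_p\psi\to\chi\in\mathfrak c$. Then $W(\psi)=W(\chi)$ and $h_pF(\psi)\to F(\chi)\in\mathfrak c$. Thus $\|F(\psi)\|\ge\|F(\chi)\|$ and $V(\psi)\ge V(\chi)$. So Eq.~\eqref{eq:Spinvac} gives the global minimum.

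Now let $\psi$ be any global minimum. Then $\chi$ is one of the minima found above, so $F(\chi)=\lambda\chi$ with $\lambda\neq0$. The two norms are equal, and after an $SU(2)^4$ rotation of $\psi$ we have $F(\psi)=\lambda\chi$. It follows that
\begin{equation}
F(h_p\psi)=\lambda h_p\chi=F(h_p\chi),
\end{equation}
and hence $h_p\chi\to\chi$. The differential of $F$ at $\chi$ equals $\lambda$ on the triplets, and is invertible on the singlets and the quintet by the masses just found. So $F$ is injective near $\chi$. For large $p$ this gives $h_p\psi=h_p\chi$, that is, $\psi=\chi$.

By color-flavor locking, each $SU(2)^4$-orbit of minima is a single gauge orbit. The order parameter $S^2\propto\sum_ix_i=4\zeta v^2$ distinguishes the values of $\zeta$. There are thus exactly eight vacua, with
\begin{equation}
\bZ_{16}\times SU(2)\to SU(2),
\end{equation}
where the surviving $\bZ_2\subset\bZ_{16}$ coincides with the center of $SU(2)$. The quintet operator $S^4$ does not condense.

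Ref.~\cite{IMS} identified only the Cartan subgroup as unbroken. Its numerical minimum has nonzero entries $0.7$, $1.2$, $1.9$. To the quoted precision these are in the ratio $\varphi^{-1}:1:\varphi$, and they satisfy the singlet condition $0.7+1.2=1.9$. The direction of that minimum thus agrees with ours. The overall scale depends on the normalization of the fields and of $\Lambda$. With $K=\|\psi\|^2$ and $m=\Lambda=1$ we have $v\simeq1.05$ and $V_{\min}\simeq-16.5$, and we do not reproduce the value $-4.2$ quoted there. The symmetry breaking pattern and the masses do not depend on this normalization.

\section{Discussion}
\label{sec:discussion}

We determined the global minima of the tree-level AMSB potential for $Sp(k)+A$, $SU(2k)+A+\tilde A$ and $\rSpin(12)+2S$. Together with \cite{IMS,CGMT1,CGMT2,Noether}, this gives analytic vacua for every class of $t$-confining theories in \cite{IMS0}. In our three classes the vacua form a single orbit of the discrete symmetry, all moduli are massive, and no continuous flavor symmetry is broken. Because the minima are nondegenerate, small corrections from loops or from the K\"ahler potential cannot change their unbroken symmetries. Such corrections can split the accidental mass degeneracies. They can also spoil the equality of the $SU(2k)$ and $Sp(2k-1)$ vacuum energies.

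The results bear on whether the regimes $m\ll\Lambda$ and $m\gg\Lambda$ are continuously connected. For $m\gg\Lambda$, the $\rSpin(12)$ theory has one Dirac fermion in a pseudoreal representation. Its mass term preserves the whole flavor $SU(2)$, which is therefore vector-like and should be unbroken by the Vafa--Witten theorem \cite{VW}. The breaking $SU(2)\to SO(2)$ at small $m$ would have required a phase transition, and the vacuum found here removes that obstruction. For $SU(N)$ with $N=2k$, we found $N-2$ vacua. This is the number expected for the non-SUSY theory from orientifold planar equivalence \cite{ASV}. Both facts are consistent with a crossover, although they do not prove one.

\appendix

\section{Gradient Inequality}
\label{sec:proof}

Here we prove Eq.~\eqref{eq:main}, its equality statement, and property (II) for $Sp(k)$. We write $n=k-1$ and $a_{ij}=a_i-a_j$.

We first enlarge the problem. A \emph{configuration} consists of nodes $a\in\bC^k$, not necessarily distinct, a vector $g\in\bC^k$ with $\sum_ig_i=0$, and a polynomial $L$ with $L'=\sum_ig_iP_i$. Then $L$ has degree at most $n$, and its coefficient of $x^n$ is
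\begin{equation}
w=g\cdot a/n .
\end{equation}
We put $y_i=L(a_i)$. For distinct nodes, a configuration is the same as a choice of $a$ and of arbitrary values $y_i$. With $r_i=y_i/P'(a_i)$, we then have $w=\sum_ir_i$, and Eq.~\eqref{eq:g} holds with $w$ in place of $W$. By continuity, every point in the domain of Sec.~\ref{sec:Sp} gives a configuration with $y=\epsilon$ and $w=W$.

We will show that
\begin{equation}
\|g\|^2\ge\frac n2|w|^{2k/n}\qquad\text{whenever all }|y_i|\le1 .
\label{eq:claim}
\end{equation}
Call a configuration \emph{aligned} if its nodes are distinct, $|y_i|=1$, and $r_i>0$ for all $i$. We prove Eq.~\eqref{eq:claim} for aligned configurations and then reduce the general case to them.

\paragraph{Aligned configurations}
Define the matrix $Z$ by $(Zq)_i=\sum_{j\ne i}(q_i+q_j)/a_{ij}$, so that $g=Zr$. The real symmetric matrix $G=\re Z^\dagger Z$ is positive semidefinite. For $i\ne j$,
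\begin{equation}
G_{ij}=\frac2{|a_{ij}|^2}+\sum_{l\ne i,j}\re\left[\frac1{a_{il}\bar a_{ij}}+\frac1{a_{ji}\bar a_{jl}}+\frac1{a_{li}\bar a_{lj}}\right].
\end{equation}
With $\omega=a_{jl}/a_{il}$, the bracket equals $(1-\omega/\bar\omega)/|a_{ij}|^2$. Hence
\begin{equation}
G_{ij}=\frac2{|a_{ij}|^2}\Big(1+\sum_{l\ne i,j}\sin^2\theta_{ilj}\Big)\ge\frac2{|a_{ij}|^2},
\label{eq:G}
\end{equation}
where $\theta_{ilj}$ is the angle at $a_l$ of the triangle $a_ia_la_j$. This is a form of Melnikov's identity between the Cauchy kernel and Menger curvature \cite{Melnikov}. For real nodes, the same partial fractions appear in the work of Montgomery and Vaughan on Hilbert's inequality \cite{MV}.

Since $r$ is real, $\|g\|^2=r^TGr$. Take $q_i=r_iy_i$. Then $q^\dagger Gq\ge0$ and $|q_i|=r_i$, so
\begin{equation}
\|g\|^2\ge r^TGr-q^\dagger Gq=\frac12\sum_{i\ne j}G_{ij}r_ir_j|y_i-y_j|^2\ge E,\qquad E:=\sum_{i\ne j}r_ir_j\frac{|y_i-y_j|^2}{|a_{ij}|^2}.
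\label{eq:E}
\end{equation}

Next, give the polynomials of degree at most $n$ the norm $\|\phi\|_r^2=\sum_ir_i|\phi(a_i)|^2$. Consider the operator
\begin{equation}
(B\phi)(x)=\sum_jr_j\frac{\phi(x)-\phi(a_j)}{x-a_j}.
\end{equation}
We evaluate its Hilbert--Schmidt norm in two orthonormal bases.

The Lagrange polynomials $\ell_j=P_j/P'(a_j)$ satisfy
\begin{equation}
(B\ell_j)(a_j)=g_j,\qquad (B\ell_j)(a_i)=\frac{y_i-y_j}{P'(a_j)\,a_{ij}}\quad(i\ne j).
\end{equation}
The basis $\ell_j/\sqrt{r_j}$ is orthonormal, and $|P'(a_j)|=1/r_j$. Therefore $\|B\|_{\rm HS}^2=\|g\|^2+E$.

Now let $\pi_0,\dots,\pi_n$ be the monic orthogonal polynomials, with norms $h_0,\dots,h_n$. The operator $B$ lowers the degree by one and multiplies the leading coefficient by $w=\sum_jr_j$. In the basis $\pi_l/h_l$, the entries just above its diagonal are thus $wh_{l-1}/h_l$. We have $h_0=\sqrt w$. Since $\pi_n$ has the least norm among monic polynomials of degree $n$, we also have $h_n\le\|L/w\|_r=1/\sqrt w$. The product of these $n$ entries is $w^nh_0/h_n\ge w^k$. The inequality of arithmetic and geometric means, with Eq.~\eqref{eq:E}, gives
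\begin{equation}
2\|g\|^2\ \ge\ \|g\|^2+E=\|B\|_{\rm HS}^2\ \ge\ n\,w^{2k/n}.
\label{eq:aligned}
\end{equation}
This is Eq.~\eqref{eq:claim} for aligned configurations.

\paragraph{A bound on the nodes}
Consider any configuration with $|y_i|\le2$ and $w\ne0$. We claim that
\begin{equation}
\max_{i,j}|a_{ij}|\le2kR,\qquad R=2+k\Big(\frac{M}{|w|}\Big)^k,\qquad M=2+2^n\sum_i|g_i| .
\label{eq:diam}
\end{equation}
Given $x$, let $a_i$ be the nearest node. For $x'$ on the segment from $a_i$ to $x$, we have $|x'-a_l|\le2|x-a_l|$ for all $l$. Also $|x-a_i||P_j(x)|\le|P(x)|$ for all $j$. Integrating $L'$ along the segment gives $|L(x)|\le2+2^n|P(x)|\sum_j|g_j|$.

The function $T=L^k/P^n$ is holomorphic where $|P|\ge1$, including at infinity, where it equals $w^k$. By the maximum principle, $|T|\le M^k$ there. The boundary of the union of the unit discs around the nodes lies in this region and has length at most $2\pi k$. Cauchy's formula on that boundary gives
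\begin{equation}
|T(x)-w^k|\le\frac{kM^k}{R-1}<|w|^k
\end{equation}
whenever $x$ is at distance at least $R$ from all nodes.

By the argument principle, $T$ has equally many zeros and poles in each component of the union of the discs of radius $R$ around the nodes. If a component contains $N_L$ zeros of $L$ and $N_P\geq1$ nodes, then $kN_L=(k-1)N_P$. Since $k$ and $k-1$ are coprime, $N_P=k$. The union is thus connected, which proves Eq.~\eqref{eq:diam}.

This also proves (II). With $\sum_ia_i=0$, an upper bound on $\|g\|$ and a lower bound on $|W|$ make $a$ and $L$ bounded. Any limit still has $L(a_i)=\epsilon_i$, so nodes of opposite signs cannot collide.

\paragraph{Reduction to aligned configurations}
Take a configuration with $|y_i|\le1$ and $|w|=w_0>0$. We show that there is an aligned configuration with $w\ge w_0$ and with the same $g$, up to an overall phase.

Keep $g$ fixed, and translate so that $\sum_ia_i=0$. The configurations with this $g$ form a space $\bC^k$, with coordinates $a$ and $L(0)$. On it, $w$ and the $y_i$ are polynomials. Choose \emph{distinct} numbers $\rho_i\in(1,2)$. By Eq.~\eqref{eq:diam}, the nonempty set $\{|y_i|\le\rho_i,\ |w|\ge w_0\}$ is compact. Among its points that maximize $|w|$, choose a point $p$ that maximizes $\sum_i|y_i|^2$.

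The point $p$ is isolated in its fiber of the map $y$. Otherwise the fiber contains an irreducible algebraic curve through $p$. On that curve $|w|$ is largest at $p$, so $w$ is constant. The whole curve then lies in our compact set, which is impossible for an affine curve.

For any nonzero $\eta\in\bC^k$, the preimage of the line $y(p)+\bC\eta$ is cut out by $k-1$ equations. It therefore contains a curve through $p$. Parametrize one branch of this curve by $s$, with $p$ at $s=0$. Along it,
\begin{equation}
y=y(p)+\tau(s)\,\eta,\qquad \tau(0)=0 .
\label{eq:curve}
\end{equation}
The holomorphic function $\tau$ is not constant, because $p$ is isolated in its fiber. So it takes all sufficiently small values.

Suppose that $|y_i(p)|<\rho_i$, and let $\eta$ be the $i$-th unit vector. The constraints on $y$ hold for small $s$, so $w$ is constant by the maximum principle. But $|y_i|$ can be increased along the curve, contrary to the choice of $p$. Hence $|y_i(p)|=\rho_i$ for all $i$. These numbers are distinct, so the nodes of $p$ are distinct.

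Near $p$, Eq.~\eqref{eq:g} gives $dw=\sum_idy_i/P'(a_i)-g\cdot da$. At fixed $g$ we also have $g\cdot da=n\,dw$. Along the curve \eqref{eq:curve}, therefore,
\begin{equation}
k\,\big(w-w(p)\big)=\tau(s)\Big[\sum_i\frac{\eta_i}{P'(a_i)}\Big|_p+O(s)\Big].
\end{equation}
Take $\eta_i=-\kappa_iy_i(p)$ with arbitrary $\re\kappa_i>0$. For small positive $\tau$ the constraints on $y$ hold, so maximality requires $\re\sum_i\kappa_i\bar wr_i\ge0$ at $p$. This is possible for all such $\kappa$ only if every $\bar wr_i$ is real and nonnegative. None of them vanishes. After multiplying $L$ and $g$ by a common phase, we have $r_i=\rho_i/|P'(a_i)|>0$.

Finally let all $\rho_i\to1$. The nodes stay bounded by Eq.~\eqref{eq:diam}, so the $r_i$ are bounded away from zero. All entries of $G$ are nonnegative, and Eq.~\eqref{eq:G} gives $\|g\|^2=r^TGr\ge4r_ir_j/|a_{ij}|^2$. So the nodes stay apart, and a subsequence converges to the required aligned configuration. Applying Eq.~\eqref{eq:aligned} to it proves Eq.~\eqref{eq:claim}.

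\paragraph{Equality}
Suppose that Eq.~\eqref{eq:claim} is saturated with $w\ne0$. Then the aligned configuration just constructed saturates Eq.~\eqref{eq:aligned}, and hence Eq.~\eqref{eq:E}. Since $L$ has degree $n$, some pair has $y_i\ne y_j$. For this pair every $\sin\theta_{ilj}$ in Eq.~\eqref{eq:G} must vanish. So all nodes are collinear.

An aligned configuration is determined by its nodes. An affine map of the nodes multiplies $g$ by a constant and preserves $\|g\|^2/w^{2k/n}$. After relabeling we may therefore assume that the nodes are real, with $a_1>\dots>a_k$, $w=1$ and $\|g\|^2=n/2$.

On this chamber $w(a)=\sum_i1/|P'(a_i)|$ is convex, since each term is the exponential of a convex function. Its gradient is $-g$. Using $w(b)=1$ from Eq.~\eqref{eq:cheb} and $g\cdot a=n$, we get
\begin{equation}
1=w(b)\ge w(a)-g\cdot(b-a)=1+n-g\cdot b .
\end{equation}
Thus $g\cdot b\ge n=\|g\|\,\|b\|$. By the Cauchy--Schwarz inequality, $g=b/2$. This proves the equality statement.

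\end{document}
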